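\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
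\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sT}{\mathsf T}
\newcommand{\p}{\partial}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Distributions of super Hilbert--Cartan type]{Distributions of super Hilbert--Cartan type:\\ local classification and the supersymmetry gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holomorphic germs of superdistributions of super Hilbert--Cartan type, the curved geometries modelled on $G(3)/P_2^{\rm IV}$. Such a germ amounts to a $(2,3,5)$-distribution, a partial $SL(2)$-connection, a binary quadratic form and a point of an affine space of densities. These data satisfy no differential constraint, so every $(2,3,5)$-distribution has super-extensions. We then solve the supersymmetry gap problem with no transitivity hypothesis: a non-flat germ has symmetry dimension at most $(10|8)$, except for a new one-parameter family with symmetry dimension $(11|2)$. Finally, we list all the geometries with symmetry dimension $(10|8)$.
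\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

In 1910, E.\,Cartan \cite{C} worked out the local theory of $(2,3,5)$-distributions, that is, of generic rank 2 distributions on 5-manifolds. They depend on one function of five variables. Their fundamental invariant is a binary quartic $\kappa$, which vanishes only for the flat model, with symmetry $G(2)$. All the others have at most 7 symmetries, and those with exactly 7 form a one-parameter family.

Our goal is to obtain the corresponding picture for the exceptional Lie superalgebra $\fg=G(3)$.

\subsection{History: the super Hilbert--Cartan equation}
B.\,Kruglikov, A.\,Santi and D.\,The \cite{KST} introduced the systems
\begin{equation}\label{Monge}
z_x=f(u_{xx})+u_{x\nu}u_{x\tau},\quad z_\nu=f'(u_{xx})u_{x\nu},\quad z_\tau=f'(u_{xx})u_{x\tau},\quad u_{\nu\tau}=-f'(u_{xx}),
\end{equation}
where $x,u,z$ are even and $\nu,\tau$ are odd. If $f''\ne0$, then \eqref{Monge} defines a rank $(2|4)$ distribution on a $(5|6)$-dimensional supermanifold. Its symbol is the negative part $\fm$ of the grading of $\fg$ attached to the parabolic $\mathfrak p_2^{\rm IV}$. Any strongly regular superdistribution $\cD$ with this symbol is said to be of \emph{SHC type}. It is a \emph{super-extension} of a $(2,3,5)$-distribution $D$ on the reduced manifold. The \emph{flat model} is the super Hilbert--Cartan equation, given by $f(q)=\frac12q^2$.

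It is proved in \cite{KST} that the flat model has symmetry superalgebra $\fg$, of dimension $(17|14)$, and that the positive part of $H^2(\fm,\fg)$ is a space of binary quadratics. The main result there on curved geometries is a gap theorem: \emph{if $\cD$ is not flat and its symmetry superalgebra $\fs$ is locally transitive, then $\dim\fs\le(10|8)$}. (Superdimensions are compared componentwise.) The bound is attained by \eqref{Monge} when $f$ is a generic power.

Transitivity was later removed from the maximal bound $(17|14)$ in \cite{KST2}. The realization of exceptional superalgebras as symmetries was extended in \cite{ST,KL,EKT}. To our knowledge the gap theorem has not been improved, and no description of the general distribution of SHC type has been given. In \cite[\S5.2.2]{KST} it was argued informally that the quartic of $D$ should be a square, so that most $(2,3,5)$-distributions would have no super-extension of SHC type.

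\subsection{New results: classification}
We call \emph{triple} a germ $\sT=(D,\nabla,\Phi)$ consisting of
\begin{itemize}
\item a $(2,3,5)$-distribution $D$;
\item a rank 2 symplectic bundle $\Sigma$ with a symplectic partial connection $\nabla$ along $D$;
\item a section $\Phi$ of $S^2D^*$.
\end{itemize}
Set $K=\ext^2D$. Theorem \ref{T:class} gives the local classification: \emph{every distribution of SHC type determines a triple, every triple occurs, and the distributions with a given triple form an affine space over the sections of $K^{-2}$.}

In Cartan's way of counting, the general distribution of SHC type therefore depends on $1+3+3+1=8$ functions of five variables. Contrary to the expectation recalled above, every $(2,3,5)$-distribution has super-extensions, and $\kappa$ and $\Phi$ are independent.

The proof is twistorial. The correspondence between $(2,3,5)$-distributions and lines on contact 5-folds, and its extension to symbols built from cubic forms, are taken from J.-M.\,Hwang and Q.\,Li \cite{HL}; see also \cite{HT}. We carry it over to supermanifolds. The key observation is that the cubic form of $G(3)$ has an open orbit, so the SHC condition is an open one on the twistor side.

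\subsection{New results: the supersymmetry gap}
Theorem \ref{T:gap} is the gap theorem without transitivity: \emph{if $\cD$ is not flat, then $\dim\fs\le(10|8)$, unless $\cD$ belongs to a family $\cD(c)$, $c\in\CC$, of pairwise inequivalent geometries with $\dim\fs=(11|2)$.} Thus the bound of \cite{KST} is false in general, and we find all the exceptions. For $c\neq0$ the even symmetry algebra of $\cD(c)$ is $\fsl(3)\oplus\fsp(2)$. The proof does not rely on the transitive case, and it gives a proof of that case without computer algebra.

The total symmetry dimension of a non-flat geometry is consequently at most 18. Theorem \ref{T:models} determines when equality holds. Near generic points, these geometries are the systems \eqref{Monge} with
\[
f'(q)=q^n\quad(n\ne0,1,-\tfrac13)\qquad\text{or}\qquad f'(q)=\ln q,
\]
and they are classified by an invariant $J\in\PP^1\setminus\{4\}$.

\subsection{Structure of the paper and future directions}
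Section \ref{S2} sets up the twistor correspondence and Section \ref{S3} derives the classification from it. Section \ref{S4} treats the gap problem and Section \ref{S5} the submaximal models.

We work with holomorphic germs. Morphisms are even, no auxiliary odd parameters are used, and $\cJ$ denotes the ideal generated by the odd functions. Roots and gradings of $\fg$ are as in \cite[\S2]{KST}.

We do not treat the smooth real category. We also single out an origin in the affine space of Theorem \ref{T:class} only when the triple is flat. One expects $\Phi$ to be the curvature predicted by $H^2(\fm,\fg)$, but we neither prove nor use this.

\section{The twistor correspondence}\label{S2}

\subsection{The SHC symbol}
Let $a,b\in\{0,1\}$. Let $A,B,C$ run over an even index $0$ and two odd indices $1,2$, the latter also written $\alpha,\beta$. By the brackets of $\fm$ in \cite[\S3.4.1]{KST}, a distribution $\cD$ on $M$ is of SHC type if and only if $\cT M$ has a local frame $X_{aA},Y^A,Z_a$ with $\cD=\langle X_{aA}\rangle$ and
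\begin{equation}\label{symbol}
[X_{aA},X_{bB}]\equiv\epsilon_{ab}Y^C\fC_{CAB}\mod\cD,\qquad
[X_{aA},Y^B]\equiv\delta_A^BZ_a\mod\langle X,Y\rangle.
\end{equation}
Here $\epsilon_{01}=-\epsilon_{10}=1$, and $\fC$ is the supersymmetric cubic form on $\CC^{1|2}$ with $\fC_{000}=\fC_{012}=1$ and $\fC_{00\alpha}=0$. The fields $X_{a0}$ span $D$ on the reduced manifold $M_o$.

\begin{lemma}\label{L:open}
Suppose \eqref{symbol} holds for an even supersymmetric cubic form $\fC$ whose coefficients are superfunctions, with $\fC_{000}$ and $\fC_{012}$ invertible. Then $\cD$ is of SHC type.
\end{lemma}
\begin{proof}
In linear coordinates $(t|\theta_1,\theta_2)$ we have $\fC=c\,t^3+t^2(c_1\theta_1+c_2\theta_2)+c'\,t\theta_1\theta_2$, with $c,c'$ invertible and $c_1,c_2$ odd. Adding odd multiples of $t$ to $\theta_1,\theta_2$ removes the middle term and changes $c$ by a nilpotent. It remains to rescale $t$ and $\theta_1$.
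\end{proof}

\subsection{From distributions to contact supermanifolds}\label{S:direct}
Let $\cD$ be a germ of SHC type at $x$. Consider the $\PP^1$-bundle $\mu:\hat M=\PP(\cT M/\cD^2)\to M$ and its fibre $\ell$ over $x$. All objects on $\hat M$ are germs along $\ell$. We regard them as sheaves on $\ell$, and $H^i$ denotes the cohomology of these sheaves.

We will often use the following standard consequence of Grauert's theorem. It holds on $\hat M_o$, and also on $\hat M$ by filtering with powers of $\cJ$.
\begin{itemize}
\item[(V)] If a vector bundle restricts on $\ell$ to a sum of bundles $\cO(k)$ with $k\ge-1$, then its higher cohomology vanishes. Its $H^0$ is a free module over the local ring of the base, with fibre the space of sections on $\ell$.
\end{itemize}
In particular, a splitting on $\ell$ whose degrees differ by at most 1 extends to the germ.

Let $\vartheta^0,\vartheta^1$ be the 1-forms of the coframe dual to $Z_0,Z_1$. In the fibre coordinate $\lambda$, the tautological corank 1 distribution on $\hat M$ is the kernel of $\vartheta=\vartheta^1-\lambda\vartheta^0$. It has the frame
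\[
\p_\lambda,\quad Z=Z_0+\lambda Z_1,\quad X_{1A},\quad Y^A,\quad V_A=X_{0A}+\lambda X_{1A}.
\]
Consider its Levi form $\vartheta([\cdot,\cdot])$. The field $\p_\lambda$ pairs non-trivially with $Z$ and with nothing else. By \eqref{symbol}, the $X_{1A}$ are isotropic and dual to the $Y^A$, and the $V_A$ can pair only with $Z$. Hence the Cauchy characteristics form a distribution $\cF$ of rank $(1|2)$, spanned by fields
\begin{equation}\label{Lax}
\hat V_A=X_{0A}+\lambda X_{1A}+c_A\p_\lambda.
\end{equation}
It is integrable and transverse to $\ell$. Its first integrals form the structure sheaf of a germ along $\ell$ of a contact supermanifold $(N,\cC)$ of dimension $(5|4)$. We write $\pi:\hat M\to N$ for the projection and put $\cL=\cT N/\cC$.

The reductions $\hat M_o,N_o,\pi_o$, as well as the reductions $F$ of $\cF$ and $L$ of $\cL$, depend only on $D$: perform the same construction with the single index $A=0$. Since $TM_o/D^2\cong K\otimes D$, we have $\hat M_o=\PP(D)$, and $F$ is the tautological line bundle.

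A vector bundle $B$ on $N_o$ is the same as a bundle $\hat B=\pi_o^*B$ with a connection $d_F$ along $F$. There is an exact sequence
\begin{equation}\label{deRham}
0\longrightarrow B\longrightarrow\hat B\stackrel{d_F}{\longrightarrow}\hat B\otimes F^{-1}\longrightarrow0.
\end{equation}
Moreover $\hat L=\mu^*K\otimes(\mu^*D/F)$, so that
\begin{equation}\label{LF}
\hat L\otimes F=\mu^*K^2,\qquad F|_\ell\cong\cO(-1),\qquad L|_\ell\cong\cO(1).
\end{equation}

\begin{definition}
A \emph{thickening} of $N_o$ is a $(5|4)$-dimensional contact supermanifold with reduction $N_o$. Its odd tangent bundle $E$ is an \emph{orthogonal bundle} on $N_o$: it has rank 4 and a non-degenerate form $S^2E\to L$, the Levi form. An orthogonal bundle, or a thickening, is \emph{admissible} if
\begin{itemize}
\item[(i)] $E|_\ell\cong\cO(1)^2\oplus\cO^2$;
\item[(ii)] the subbundle $P\cong\cO(1)^2$ of $\hat E$ has invertible second fundamental form $d_F:P\otimes F\to\hat E/P$.
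\end{itemize}
\end{definition}

The thickening $N$ constructed above is admissible. Indeed, $\hat E$ is the quotient of the fibrewise trivial bundle $\langle X_{a\alpha},Y^\alpha\rangle$ by $\langle V_\alpha\rangle\cong\cO(-1)^2$. So (i) holds with $P=\langle X_{1\alpha}\rangle$. The connection $d_F$ is the bracket with $\hat V_0$, so by \eqref{symbol} the second fundamental form has matrix $\fC_{\alpha0\beta}$.

\subsection{The inverse construction}

\begin{proposition}\label{P:twistor}
Fix $D$, and consider only isomorphisms that reduce to the identity. Then $\cD\mapsto N$ is an equivalence between the groupoid of super-extensions of $D$ of SHC type and the groupoid of admissible thickenings of $N_o$. It is natural in $D$. It identifies the symmetry superalgebra $\fs$ of $\cD$ with the superalgebra $H^0(\cL)$ of contact vector fields on $N$.
\end{proposition}

\begin{proof}
Let $N$ be an admissible thickening. Put $M=M_o\times\CC^{0|6}$ and $\hat M=\PP^1\times M$.

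\smallskip\noindent
\underline{Step 1}: $\pi_o$ extends to $\pi:\hat M\to N$, in an essentially unique way.

This is Kodaira's argument \cite{Ko}, applied in the odd directions. Modulo $\cJ^2$, an extension is given by six sections of $\hat E$. We require them to be a basis of the free module $H^0(\hat E)$.

An extension modulo $\cJ^k$ lifts locally to one modulo $\cJ^{k+1}$. The lifts form a torsor under the even part of $\pi_o^*(\cT N|_{N_o})\otimes\cJ^k/\cJ^{k+1}$. This sheaf has no $H^1$ by (V), because $\cT N|_\ell$ is generated by its sections. Hence $\pi$ exists.

The map $\pi$ is a submersion. Its kernel $\cF$ satisfies $\cF|_\ell\cong\cO(-1)^{1|2}$, since the odd part of $\cF|_\ell$ is the kernel of $H^0(E|_\ell)\otimes\cO\to E|_\ell$. Thus $\cF$ has no cohomology, and
\begin{equation}\label{lift}
d\pi:H^0(\cT\hat M)\stackrel{\cong}{\longrightarrow}H^0(\pi^*\cT N).
\end{equation}
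The same holds modulo $\cJ$. Note also that every section of $\cT\hat M$ projects to $M$, because $\mu^*\cT M$ is trivial on the fibres.

Let $\pi'$ be a second extension of this kind. After a unique linear change of the odd coordinates, it agrees with $\pi$ modulo $\cJ^2$. Suppose they agree modulo $\cJ^k$, $k\ge2$. By \eqref{lift}, their difference modulo $\cJ^{k+1}$ comes from a unique even vector field with coefficients in $\cJ^k/\cJ^{k+1}$. The exponential of that field removes the difference. So $\pi'=\pi\circ\psi$ for a unique automorphism $\psi$ of the fibration $\hat M\to M$ that reduces to the identity.

\smallskip\noindent
\underline{Step 2}: $M$ carries a distribution of SHC type.

By (V), $\cF\cong\cO(-1)^{1|2}$. So $\cF$ has a frame of the form \eqref{Lax}, for some vector fields $X_{aA}$ on $M$. They are independent at $x$, because $\cF|_\ell\to T_xM\otimes\cO$ is a sum of three copies of the inclusion $\cO(-1)\subset\cO^2$. Put $\cD=\langle X_{aA}\rangle$.

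The contact form of $N$ pulls back to a 1-form $\vartheta$ with values in $\cO(1)$. Its vertical component is a section of $\cO(-1)$, hence zero. So $\vartheta=\vartheta^1-\lambda\vartheta^0$ for 1-forms $\vartheta^a$ on $M$. These are independent, since their reductions cut out $D^2$. Let $\cH$ be their common kernel, and choose $Z_0,Z_1$ dual to them.

Now $\cF$ is the Cauchy characteristic distribution of $\ker\vartheta$. The identities $\vartheta(\hat V_A)=0$ and $\vartheta([\p_\lambda,\hat V_A])=0$ give $\cD\subset\cH$. For $Y\in\cH$, expanding $\vartheta([\hat V_A,Y])=0$ in $\lambda$ gives
\[
[X_{aA},Y]\equiv Z_a\,\omega_A(Y)\mod\cH
\]
for some linear forms $\omega_A$ on $\cH$. Take $Y=X_{bB}$ with $b\ne a$. The bracket is then a multiple of both $Z_a$ and $Z_b$ modulo $\cH$, so the $\omega_A$ vanish on $\cD$.

The Levi form is non-degenerate on $\ker\vartheta/\cF$, and $\p_\lambda$ pairs only with $Z_0+\lambda Z_1$. Hence it is non-degenerate on $\mu^*\cH/\langle V_A\rangle$, where the $X_{1A}$ span an isotropic subbundle of half the rank. Therefore the $\omega_A$ form a basis of $(\cH/\cD)^*$. Let $Y^A$ represent the dual basis.

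Integrability of $\cF$ gives $[V_A,V_B]\in\mu^*\cD$. Expanding in $\lambda$, we obtain \eqref{symbol} with $\fC_{CAB}$ supersymmetric in $A,B$. The Jacobi identity for $X_{0A},X_{0B},X_{1C}$ makes it totally supersymmetric. Finally, $\fC_{000}$ is invertible because $\cD$ reduces to $D$, and $\fC_{012}$ is invertible by admissibility. So Lemma \ref{L:open} applies.

\smallskip\noindent
\underline{Step 3}: conclusion.

We have $\cH=\cD^2$, and $\vartheta$ identifies $\hat M$ with $\PP(\cT M/\cD^2)$. So the thickening attached to $\cD$ is $N$. Conversely, the map $\pi$ of \S\ref{S:direct} is an extension as in Step 1, and $\cF$ determines $\cD$. The uniqueness in Step 1 now gives the equivalence.

A symmetry of $\cD$ lifts to $\hat M$ and descends to a contact field on $N$. In the other direction, by \eqref{lift} a contact field lifts uniquely to a projectable field on $\hat M$. This field preserves $\cF$, so its projection preserves $\cD$.
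\end{proof}

\section{Local classification}\label{S3}

\subsection{Admissible orthogonal bundles}
Choose a local parameter $t$ on the leaves of $F$ and a local parallel section of $\hat L$. By \eqref{LF} these trivialise $\mu^*K$, up to sign. The operators $\Delta:\mu^*K\to\mu^*K\otimes F^{-2}$ of the form $\p_t^2+w$ are the projective structures on the leaves. They form an affine space over $H^0(F^{-2})=\Gamma(S^2D^*)$.

There is a natural choice $\Delta_0$, due to I.\,Zelenko \cite{Z}. Along each leaf, the direction $\p_\lambda$ traces a non-degenerate curve in the projectivized contact hyperplane $\PP^3$, and such a curve has a canonical (Laguerre--Forsyth) projective structure. So we may write $\Delta=\Delta_0+\Phi$.

Let $R_\Phi$ be the bundle on $N_o$ of solutions of $\Delta$. Thus $\hat R_\Phi$ is the bundle of 1-jets of $\mu^*K$ along $F$, with
\begin{equation}\label{jet}
d_F(r,r')=(\dot r-r',\ \dot r'+wr).
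\end{equation}
The Wronskian gives $\ext^2R_\Phi\cong L$. Also $R_\Phi|_\ell\cong\cO(1)\oplus\cO$, the first summand being $\{r=0\}$.

Next, $H^0(F^{-1})=\Gamma(D^*)$. So partial connections $\nabla$ on $\Sigma$ along $D$ are the same as connections on $\mu^*\Sigma$ along $F$. As in Ward's correspondence \cite{W}, they are thus the same as bundles $\Sigma_\nabla$ on $N_o$ that are trivial on $\ell$.

\begin{lemma}\label{L:E}
The functor $(\Sigma,\nabla,\Phi)\mapsto E=R_\Phi\otimes\Sigma_\nabla$ is an equivalence onto the groupoid of admissible orthogonal bundles. Moreover $\hat E/P=\mu^*(K\otimes\Sigma)$.
\end{lemma}
\begin{proof}
The bundle $R_\Phi\otimes\Sigma_\nabla$ is admissible by \eqref{jet}.

Conversely, let $E$ be admissible. The subbundle $P$ is isotropic, since there is no non-zero map $\cO(2)\to\cO(1)$. It therefore orients $E$, and the structure group is $(GL(2)\times SL(2))/\pm1$. Lifting to $GL(2)\times SL(2)$ means writing $E=R\otimes\Sigma'$, with $\ext^2R=L$ and $\Sigma'$ symplectic. We order the factors so that $P=P_R\otimes\hat\Sigma'$ for a line subbundle $P_R\subset\hat R$.

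The obstruction to the lift lies in $H^2(\ell,\mathbb Z/2)$ and is topological. It vanishes because $E|_\ell$ is the hyperbolic bundle $P\oplus(P^*\otimes L)=(\cO(1)\oplus\cO)\otimes\CC^2$. As $\ell$ is simply connected, the lift is unique up to an isomorphism, which is itself determined up to $(-1,-1)$.

From $P|_\ell\cong\cO(1)^2$ and $\deg\Sigma'=0$ we see that $\Sigma'|_\ell$ is trivial. So $\Sigma'=\Sigma_\nabla$ for a unique $(\Sigma,\nabla)$.

Put $Q=\hat R/P_R$. Admissibility gives $P_R\cong Q\otimes F^{-1}$. Hence $Q^2\cong\hat L\otimes F=\mu^*K^2$, and $Q\cong\mu^*K$ canonically up to sign. Fixing this sign removes the ambiguity $(-1,-1)$. Parallel sections of $\hat R$ along a leaf project to the solutions of a second order equation on $Q$. This equation has no first order term, because the Wronskian is parallel. Thus $R=R_\Phi$ for a unique $\Phi$, by a unique isomorphism inducing the identity of $\mu^*K$.
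\end{proof}

\subsection{Thickenings with a given orthogonal bundle}
Let $E$ be admissible. By Lemma \ref{L:E} we have $\ext^4E=L^2$. For a thickening inducing $E$, the $\cJ$-adic graded pieces $L\otimes\ext^kE^*$ of $\cL$ are therefore
\begin{equation}\label{pieces}
L,\qquad E,\qquad\mathfrak{so}(E),\qquad E\otimes L^{-1},\qquad L^{-1}\qquad(k=0,\dots,4).
\end{equation}
The next lemma uses the obstruction theory of thickenings in the manner of \cite{EL}. Compare \cite{R} for smooth symplectic supermanifolds, where the orthogonal bundle is the only invariant.

\begin{lemma}\label{L:thick}
Consider thickenings inducing $E$, and isomorphisms inducing the identity on $N_o$ and $E$. Such thickenings exist and have no non-trivial automorphisms. Their isomorphism classes form an affine space over $H^1(L^{-1})\cong\Gamma(K^{-2})$.
\end{lemma}
\begin{proof}
By the Darboux theorem, a thickening is locally given by a contact form $\alpha_o+\frac12\sum\eta^id\eta^i$, with $\alpha_o$ a contact form on $N_o$ and $\eta^1,\dots,\eta^4$ odd.

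Every local automorphism of $(N_o,E)$ lifts to this model. Indeed, a contact transformation multiplying $\alpha_o$ by $h$ lifts by $\eta\mapsto\sqrt h\,\eta$. A gauge transformation of $E$ is locally a constant element of $O(4)$ times $\exp(b)$, with $b$ an $\mathfrak{so}(4)$-valued function. The first factor acts linearly on $\eta$. The second is induced by the flow of the contact field whose generating function is the corresponding quadratic in $\eta$. Hence any two thickenings inducing $E$ are locally isomorphic.

A local automorphism that is trivial on $N_o$ and $E$ is unipotent. It is therefore the exponential of an even contact field acting trivially on $N_o$ and $E$. By \eqref{pieces}, these are the fields with generating function in $\cJ^4\cL=L^{-1}$, and they commute with each other. So the sheaf of such automorphisms is $L^{-1}$.

The usual \v Cech argument now shows that the obstruction to gluing the local models lies in $H^2(L^{-1})$. If it vanishes, the gluings form an affine space over $H^1(L^{-1})$, and the automorphisms of each form $H^0(L^{-1})$.

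Apply \eqref{deRham} to $B=L^{-1}$. By (V) and \eqref{LF}, the middle term has no cohomology, and the last term is $\mu^*K^{-2}$. Hence $H^0(L^{-1})=H^2(L^{-1})=0$ and $H^1(L^{-1})=\Gamma(K^{-2})$.
\end{proof}

\subsection{The main result}
Proposition \ref{P:twistor} and Lemmas \ref{L:E} and \ref{L:thick} together prove the following.

\begin{theorem}\label{T:class}
Every germ of a distribution of SHC type naturally determines a triple $\sT=(D,\nabla,\Phi)$, with $K\otimes\Sigma=(\cT M/\cD)_{\bar1}|_{M_o}$.
\begin{itemize}
\item[(i)] Let $\sT$ be any triple. The germs of SHC type inducing $\sT$, up to isomorphisms inducing the identity of $\sT$, form a non-empty affine space $\cA(\sT)$ over the germs of sections of $K^{-2}$. This space is natural in $\sT$.
\item[(ii)] Let $\cD,\cD'$ induce $\sT,\sT'$. An isomorphism $\sT\to\sT'$ comes from an isomorphism $\cD\to\cD'$ if and only if it maps the class of $\cD$ in $\cA(\sT)$ to the class of $\cD'$ in $\cA(\sT')$. The latter isomorphism is then unique.
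\end{itemize}
\end{theorem}

\begin{corollary}
Every germ of a $(2,3,5)$-distribution has super-extensions of SHC type, and $\Phi$ can be prescribed arbitrarily.
\end{corollary}

\section{The supersymmetry gap}\label{S4}

Recall that $\fg_{\bar0}=G(2)\oplus\fsp(2)$ and $\fg_{\bar1}=\VV\otimes\CC^2$. Here $\VV=\VV_{-2}\oplus\dots\oplus\VV_2$ is the standard $G(2)$-module, with graded dimensions $1,2,1,2,1$. The algebra $(\fg_0)_{\bar0}=\fgl(2)\oplus\fsp(2)$ acts on the fibres $D_y$ and $\Sigma_y$. The weights of $D_y^*$ are $\epsilon_1,\epsilon_2$, the even roots of degree 1, and $\fgl(2)$ has roots $\pm\alpha_1=\pm(\epsilon_2-\epsilon_1)$. Root vectors have non-zero bracket whenever their roots add up to a root.

\subsection{Leading terms of symmetries}
Give the fields $X,Y,Z$ of \eqref{symbol} the weights $1,2,3$. A superfunction has \emph{order} $\ge k$ at $y\in M_o$ if its derivatives by all words of weight $<k$ in these fields vanish at $y$. The ordered monomials in the frame, evaluated at $y$, form a basis of the dual of the jets at $y$. By \eqref{symbol}, words are reordered as in $U(\fm)$, up to terms of smaller weight. So the associated graded of the local ring at $y$ is the algebra of polynomials on $\exp\fm$, and the frame induces the left-invariant frame.

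Each non-zero vector field thus has a non-zero homogeneous leading term. The leading term of a symmetry is a symmetry of the flat model, hence an element of $\fg$ by \cite[\S4.4]{KST}. These leading terms span a graded subalgebra
\[
\fa=\fa(y)\subset\fg,\qquad\dim\fa=\dim\fs .
\]
In particular $\fs$ is finite-dimensional. So it is defined on a neighbourhood of $x$, and we may take $y$ anywhere in that neighbourhood. The next lemma adapts two arguments of \cite{KT}.

\begin{lemma}\label{L:lead}
\begin{itemize}
\item[(i)] Let $\Psi$ be a section of $S^jD^*\otimes K^{-i}$ or of $S^jD^*\otimes K^{-i}\otimes\fsl(\Sigma)$, where $i,j\ge0$ are not both zero. Suppose $\fs_{\bar0}$ preserves $\Psi$ and $\Psi(y)\ne0$. Then $\fa_{\bar0}$ has no elements of positive degree, and $(\fa_0)_{\bar0}$ annihilates $\Psi(y)$.
\item[(ii)] For $y$ in a dense open set, $\fa_{\bar1}$ is stable under $\fm_{\bar0}$.
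\end{itemize}
\end{lemma}
\begin{proof}
(i) Take the lowest order part of $\xi\cdot\Psi=0$. It says that the leading term of $\xi$ preserves the translation-invariant tensor with value $\Psi(y)$ on the flat model. The stabiliser $\mathfrak b\subset\fg_{\bar0}$ of this tensor is a graded subalgebra containing $\fm_{\bar0}$, and $\mathfrak b_0$ is the annihilator of $\Psi(y)$.

If $\mathfrak b$ has an element of positive degree, bracketing with $\fm_{\bar0}$ gives one of degree 1. Up to conjugation this is $e_{\epsilon_1}$. Bracketing once more, $\Psi(y)$ is killed by $e_{\epsilon_1-\epsilon_2}$ and by the coroot of $\epsilon_1$. By the first condition, $\Psi(y)$ has $\fgl(2)$-weight $j\epsilon_1+i(\epsilon_1+\epsilon_2)$. The coroot takes the value $2j+i>0$ on this weight, a contradiction.

(ii) For odd $\xi$, let $\sigma_\xi$ be its class in $(\cT M/\cD)_{\bar1}|_{M_o}=K\otimes\Sigma$. On the flat model, $\xi\mapsto\sigma_\xi$ is a non-zero equivariant map on the irreducible module $\fg_{\bar1}$, so it is injective. Therefore $\fa_{\bar1}$ is identified with the span of the leading terms of the sections $\sigma_\xi$, $\xi\in\fs_{\bar1}$.

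Over a dense open set, the spaces of those $\sigma_\xi$ that have order $\ge k$ at $y$ form holomorphic vector bundles. Let $\sigma$ be such a section of order $k$ at a point $y$ of this set. Let $y_t$ be the integral curve of $X=X_{a0}$ through $y$, and extend $\sigma$ to a family $\sigma_t$ of such sections with order $\ge k$ at $y_t$. For every word $u$ of weight $<k$ in the even frame fields, differentiating $(u\sigma_t)(y_t)=0$ gives
\[
(u\dot\sigma)(y)=-(Xu\sigma)(y).
\]
So $\dot\sigma$ has order $\ge k-1$. Its part of degree $k-1$ is, up to sign, the derivative of the leading term of $\sigma$ along the right-invariant field corresponding to $X$. These fields generate the action of $\fm_{\bar0}$.
\end{proof}

We attach a curvature tensor to $\nabla$. Extend $\nabla$ to the unique connection whose curvature $\Omega$ vanishes on $D\otimes D^2$. Let $X_0,X_1$ be a frame of $D$ and $Y=[X_0,X_1]$. The Bianchi identity on $X_0,X_1,Y$ reads $\Omega(X_0,[X_1,Y])=\Omega(X_1,[X_0,Y])$. So the restriction of $\Omega$ to $D\otimes TM_o/D^2$ is a tensor
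\[
\varrho\in\Gamma(S^2D^*\otimes K^{-1}\otimes\fsl(\Sigma)).
\]
If $\varrho=0$, then $D$ lies in the kernel of $\Omega$. That kernel is closed under brackets by the Bianchi identity, so $\Omega=0$.

We call a triple \emph{flat} if $\kappa$, $\Phi$ and $\varrho$ all vanish. Such a triple is unique up to isomorphism, and its symmetry algebra is $G(2)\oplus\fsp(2)$. In general $\fs_{\bar0}$ preserves these three tensors. So by Lemma \ref{L:lead}(i) the flat model induces the flat triple.

\subsection{Super-extensions of the flat triple}
Let $\sT$ be flat, and take the flat model as the origin of $\cA(\sT)$. For a section $s$ of $K^{-2}$, write $\cD_s$ for the corresponding distribution and $\fh_s$ for the stabiliser of $s$ in $G(2)$.

Applied to sections of $K$, the operator $\Delta_0$ is an invariant operator $K\to K\otimes S^2D^*$. By invariance under translations and dilations, it equals $X_{(a}X_{b)}$ in a left-invariant frame of $D$. This is the first BGG operator of $\VV$, also called the almost Einstein operator \cite{SW}. On the flat model its kernel is $\VV\subset\Gamma(K)$.

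\begin{proposition}\label{P:flat}
The even symmetry algebra of $\cD_s$ is $\fh_s\oplus\fsp(2)$. Suppose $s\ne0$.
\begin{itemize}
\item[(i)] If $s=\sigma^{-2}$ for some $\sigma\in\VV$, then $\dim\fs=(11|2)$. The germ $\cD_s$ then depends, up to equivalence, only on the norm $c=\langle\sigma,\sigma\rangle$. All $c\in\CC$ occur, and different values give inequivalent germs.
\item[(ii)] Otherwise $\dim\fs\le(10|0)$.
\end{itemize}
\end{proposition}
We denote the geometry in (i) by $\cD(c)$.

\begin{proof}
Let $h_{ij}$ be a cocycle representing $s\in H^1(L^{-1})$. The sheaf $\cL$ for $\cD_s$ is obtained from the flat one by regluing with $\exp(\operatorname{ad}h_{ij})=1+\operatorname{ad}h_{ij}$. This does not change $\cL/\cJ^3\cL$.

The even sections of $\cL/\cJ^3\cL$ are the infinitesimal automorphisms of $(N_o,E)$, hence of $\sT$. The odd ones form $H^0(E)=\ker\Delta_0\otimes\CC^2$. So $H^0(\cL/\cJ^3\cL)=\fg$.

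Next we compute the cohomology of $E\otimes L^{-1}$ from \eqref{deRham}. The bundle $\hat E\otimes\hat L^{-1}$ has no $H^1$. Its sections lie in $P\otimes\hat L^{-1}=\mu^*(K^{-1}\otimes\Sigma)$. In the notation of \eqref{jet} they are $(0,e)$ with $e\in\Gamma(K^{-1}\otimes\Sigma)$, and
\begin{equation}\label{image}
d_F(0,e)=(-e,\dot e).
\end{equation}
Thus $H^0(E\otimes L^{-1})=0$, and $H^1(E\otimes L^{-1})$ is the cokernel of \eqref{image}.

By \eqref{pieces}, it follows that $\cJ^3\cL$ has no sections. Hence $\fs$ is identified with the space of those $\xi\in\fg$ for which $[h_{ij},\xi]$ is a coboundary in $\cJ^3\cL$.

For even $\xi$ this class is $\pm\,\xi\cdot s\in H^1(L^{-1})$, which proves the first assertion. For $s\ne0$, Lemma \ref{L:lead}(i) then gives $\dim\fh_s\le5+3=8$. In particular $\cD_s$ is flat only for $s=0$, so every automorphism of $\sT$ fixes our origin.

For odd $\xi$, the Lagrange bracket with $\eta^1\eta^2\eta^3\eta^4$ acts on linear functions of $\eta$ as a non-zero multiple of the Hodge star. So the class is a non-zero multiple of the product of $s\in H^1(L^{-1})$ and $\xi\in H^0(E)$. If $\xi$ corresponds to $\sigma'\in\VV\otimes\CC^2$, this product is represented by $s\cdot(\sigma',\dot\sigma')$. It has the form \eqref{image} if and only if
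\[
2s\dot\sigma'+\dot s\sigma'=0.
\]
Where $s\neq0$, this says that the section $s^{1/2}\sigma'$ of $\Sigma$ is parallel along $D$, hence constant. So $\dim\fs_{\bar1}=2$ if $s^{-1/2}\in\VV$, and $\fs_{\bar1}=0$ otherwise.

Suppose $\dim\fh_s=8$. At each point where $s\ne0$, the algebra $\fh_s$ is then transitive with linear isotropy $\fsl(2)$. The invariant section $\Delta_0(s^{-1/2})$ of $K\otimes S^2D^*$ must vanish there. So $s\sigma^2=1$ for some $\sigma\in\VV$, near that point and hence identically. This proves (ii).

Conversely, the $G(2)$-orbits in $\VV\setminus0$ are the 6-dimensional level sets of the norm. So $\dim\fh_s=8$ when $s=\sigma^{-2}$. The stabiliser of $\sigma$ has only open orbits in the connected subset $\{\sigma\ne0\}$ of the flat model, so it is transitive there. By Theorem \ref{T:class}(ii), $\cD_s$ and $\cD_{s'}$ are equivalent exactly when a local automorphism of $D$ maps $s$ to $s'$. Such automorphisms come from the group $G(2)$. Hence $c$ is a complete invariant.
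\end{proof}

\subsection{The main result}

\begin{theorem}\label{T:gap}
Let $\cD$ be a non-flat germ of SHC type, with symmetry superalgebra $\fs$. Then either $\dim\fs\le(10|8)$, or $\cD\cong\cD(c)$ for a unique $c\in\CC$ and $\dim\fs=(11|2)$.
\end{theorem}

\begin{proof}
If the triple is flat, this is Proposition \ref{P:flat}. Otherwise let $\Psi$ be a non-zero tensor among $\kappa\in\Gamma(S^4D^*)$, $\Phi$ and $\varrho$. Choose $y$ as in Lemma \ref{L:lead}(ii), with $\Psi(y)\ne0$.

\smallskip\noindent
\underline{Step 1}: the even part.

The orbit of $\Psi(y)$ under $GL(2)\times SL(2)$ is a cone. Its projectivization has at least the dimension of the closed orbit, which is 1 for $\kappa$ and $\Phi$, and 2 for $\varrho$. So the annihilator of $\Psi(y)$ in the 7-dimensional algebra $(\fg_0)_{\bar0}$ has dimension at most 5, and at most 4 for $\varrho$. By Lemma \ref{L:lead}(i), $\dim\fs_{\bar0}\le10$. Equality forces $\varrho=0$, and $\Psi(y)$ must then be a power of a linear form.

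\smallskip\noindent
\underline{Step 2}: the odd part.

Write $(\fa_0)_{\bar1}=\VV_0\otimes I$ with $I\subset\CC^2$. Stability under $\fm_{\bar0}$ gives
\[
\VV_k\otimes I\subset\fa\quad(k\le0),\qquad(\fa_k)_{\bar1}\subset\VV_k\otimes I\quad(k\ge0).
\]
It also shows that $(\fa_2)_{\bar1}\ne0$ implies $(\fa_1)_{\bar1}\ne0$. Suppose $\dim\fa_{\bar1}\ge9$. Since $\dim(\fg_{\le0})_{\bar1}=8$, we have $(\fa_1)_{\bar1}\ne0$, and so $I\ne0$.

If $I=\CC^2$, the bracket of $(\fa_1)_{\bar1}$ with $\VV_0\otimes\CC^2$ contains a non-zero even element of degree 1. This contradicts Lemma \ref{L:lead}(i).

So $I=\CC e$ and $\dim(\fa_{\ge0})_{\bar1}\le4$. Hence $\dim(\fa_{-1})_{\bar1}\ge3$, and $\fa$ contains some $v\otimes e'$ with $0\ne v\in\VV_{-1}$ and $e'\notin I$. The bracket of this element with $\VV_2\otimes e$ is even, non-zero and of degree 1. Therefore $(\fa_2)_{\bar1}=0$.

The dimension count now forces $\fa$ to contain $\VV_{-1}\otimes\CC^2$ and $\VV_1\otimes e$. Their brackets include $e_{\alpha_1}$ and $e_{-\alpha_1}$. So $\fsl(2)\subset\fgl(2)$ annihilates $\Psi(y)$, which is impossible. Hence $\dim\fs_{\bar1}\le8$.
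\end{proof}

Local transitivity requires $\dim\fs_{\bar1}\ge6$. So Theorem \ref{T:gap} contains the gap theorem of \cite[\S5.4.1]{KST}.

\section{Submaximally supersymmetric models}\label{S5}

\subsection{Translation-invariant cone structures}\label{S:cones}
The classical counterpart of this section is the study of Legendrian cone structures in \cite{HT}.

The direction $\pi_*\p_\lambda$ defines a map $\hat M\to\PP(\cC)$. By \eqref{Lax} it is an immersion. Its image is a field of $(1|2)$-dimensional Legendrian subvarieties, with affine tangent spaces $\pi_*\langle\p_\lambda,X_{1A}\rangle$. The preimage of these spaces is $\mu^{-1}\cD$, and the Cauchy characteristics of $\mu^{-1}\cD$ are the fibres of $\mu$. So the cone field near one point of $\hat M$ determines $\cD$, and its contact symmetries are symmetries of $\cD$.

Let $\fn$ be the Heisenberg superalgebra of dimension $(5|4)$. Consider the left-invariant cone field on $\exp\fn$ defined by a Legendrian germ $\cV\subset\PP^{3|4}$. In linear Darboux coordinates, and up to signs, $\cV$ is given by a generating function $\varphi(t^A)$, where $(t^A)=(t|\theta_1,\theta_2)$:
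\begin{equation}\label{cone}
[\,1:t^A:\p_A\varphi:t^A\p_A\varphi-2\varphi\,].
\end{equation}
The reduction by Cauchy characteristics is carried out in \cite[\S\S4.2, 4.4]{KST} for $\varphi=\frac16t^3+t\theta_1\theta_2$. The same computation for general $\varphi$ gives the system $u_{AB}=\p_A\p_B\varphi$, $z_A=t^B\p_B\p_A\varphi-\p_A\varphi$. For
\begin{equation}\label{phi}
\varphi=\varphi_0(t)+t\theta_1\theta_2,\qquad\varphi_0'''\ne0,
\end{equation}
this is \eqref{Monge} with $u_{xx}=\varphi_0''(t)$ and $f'(u_{xx})=t$.

The cone field attached to this system is locally the one we started from. Indeed, the pull-back of the contact distribution to $\exp\fn\times\cV$ contains the preimage of $\cD^2$, so it defines a map to $\hat M$. This map is a local isomorphism, because the fibre direction over $M$ is not characteristic for the contact distribution.

\subsection{The classification}
For $f'(q)=q^n$ put $J=(1+\frac1n)^2$, and for $f'(q)=\ln q$ put $J=\infty$.

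\begin{theorem}\label{T:models}
A distribution of SHC type with $\dim\fs=(10|8)$ is equivalent, near a generic point, to \eqref{Monge} with $f'(q)=q^n$, $n\ne0$, or with $f'(q)=\ln q$. Such a system is flat if $J=4$, that is, for $n=1,-\frac13$. Otherwise it has $\dim\fs=(10|8)$. Two of these systems are locally equivalent if and only if they have the same $J$.
\end{theorem}

\begin{proof}
\underline{Step 1}: the cone field is translation-invariant.

Let $\dim\fs=(10|8)$. By Proposition \ref{P:flat} the triple is not flat. By Step 1 of the proof of Theorem \ref{T:gap}, at a generic point $y$ we may assume that $\Psi(y)$ is a power of a covector of weight $\epsilon_1$. Then
\[
\fa_{\bar0}=\fm_{\bar0}\oplus\langle\mathsf Z,e_{-\alpha_1}\rangle\oplus\fsp(2),
\]
where $\epsilon_1(\mathsf Z)=0$ and $\epsilon_2(\mathsf Z)=1$. This $\mathsf Z$ is the grading element of the contact grading of $\fg$. The space $\fa_{\bar1}$ is 8-dimensional and stable under $\fm_{\bar0}$ and $\fsp(2)$, so it equals $\VV_{\le0}\otimes\CC^2$.

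Since $\fa$ has no positive part, the isotropy subalgebra of $\fs$ at $y$ is isomorphic to $\fa_0$. We thus regard $\mathsf Z$ and $\fsp(2)$ as lying in $\fs$. The generalised eigenspaces $\fs_{(-2)},\fs_{(-1)},\fs_{(0)}$ of $\operatorname{ad}\mathsf Z$ have dimensions $(1|0)$, $(4|4)$, $(5|4)$, as one reads off from $\fa$.

Work with the germ at $y$, and let $p\in\ell=\PP(D_y)$ be the line of weight $-\epsilon_1$. Then $\fs$ is transitive on $\hat M$ at $p$, because $\fm\subset\fa$ and $e_{-\alpha_1}$ moves $p$ along $\ell$. The element $\mathsf Z$ fixes $p$. It has weight $0$ on $\cF_p$, weight $-1$ on $\cC_p$ and weight $-2$ on $\cL_p$.

Hence $\fs_{(0)}$ vanishes at $p\in N$, and $\fn=\fs_{(-2)}\oplus\fs_{(-1)}$ is a Heisenberg superalgebra acting simply transitively near $p$. The cone field is therefore left-invariant, and given by a germ $\cV\subset\PP(\fs_{(-1)})$. The algebra $\fs_{(0)}$ acts linearly on $\fs_{(-1)}$ and is transitive on $\cV$. This linear action is faithful, since the corresponding graded action is.

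\smallskip\noindent
\underline{Step 2}: normal forms of $\cV$.

The algebra $\fsp(2)$ acts trivially on the even part $\CC^4$ of $\fs_{(-1)}$. The odd part is $\CC^2_+\otimes\CC^2$, with $\fsp(2)$ acting on the second factor. In adapted Darboux coordinates, invariance gives $\varphi=\varphi_0(t)+\varphi_1(t)\theta_1\theta_2$. So $\cV$ is determined by its reduced curve $\gamma\subset\PP^3$ and by the map $[1:\varphi_1]:\gamma\to\PP(\CC^2_+)$. Non-degeneracy of the cubic form $\fC$ means $\varphi_0'''\ne0$ and $\varphi_1'\ne0$.

Odd linear symmetries of $\cV$ are the odd quadratic Hamiltonians that vanish on \eqref{cone}. They form $\mathcal R\otimes\CC^2$, where $\mathcal R$ is the space of pairs $(l_1,l_2)$ of linear forms on $\CC^4$ with $l_1=\varphi_1l_2$ on $\gamma$. By Step 1, $\dim\mathcal R\ge2$.

The Poisson bracket $\{l_1,l_2\}$ is a quadratic form on $\mathcal R$, so it vanishes on some non-zero pair. The two forms of this pair are independent, since $\gamma$ spans $\CC^4$ and $\varphi_1$ is not constant. We take them as the first two Darboux coordinates, at a generic point of $\gamma$. Then $t=l_1/l_2=\varphi_1$, so $\varphi$ has the form \eqref{phi}.

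A second, independent pair in $\mathcal R$ amounts to constants $(a,b,c,d)\ne0$ such that
\[
(a+bt)\varphi_0'+(c+dt)(t\varphi_0'-2\varphi_0)
\]
is a polynomial of degree at most 2. Put $h=\varphi_0'''$ and $\chi=a+(b+c)t+dt^2$. Differentiating three times, we find that this condition is equivalent to
\begin{equation}\label{ODE}
\chi h'+2\chi'h=(c-b)h.
\end{equation}
Here $\chi\ne0$, for otherwise $a=b=c=d=0$. Equation \eqref{ODE} says that the field $\chi\p_t$ preserves $h\,dt^2$ up to scale.

Let $SL(2)$ act simultaneously on $(l_1,l_2)$, dually on the conjugate coordinates, and on $\CC^2_+$. This preserves the form \eqref{phi}. It acts on $t$ by M\"obius transformations, and on $h\,dt^2$ as on a quadratic differential. Further linear changes rescale $\varphi_0$ and add a quadratic polynomial to it. So we may assume $\chi=t$ or $\chi=1$, which leads to
\[
h=t^{k-3}\quad(k\in\CC)\qquad\text{or}\qquad h=e^t.
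\]
The substitution $t\mapsto1/t$ exchanges $k$ and $2-k$, so we may assume $k\ne2$. Then $\varphi_0''=t^{k-2}$ or $\varphi_0''=e^t$. By \S\ref{S:cones}, we obtain \eqref{Monge} with $f'(q)=q^n$, $n=1/(k-2)$, or with $f'(q)=\ln q$.

Note that $J=(k-1)^2$. So equal values of $J$ give equivalent systems, and $J=4$ gives the flat model $k=3$.

\smallskip\noindent
\underline{Step 3}: symmetries and inequivalence.

Each of these cone fields is preserved by $\fn$, by the dilation, by $\fsp(2)$ and by the four odd linear symmetries found in Step 2. It is also preserved by a linear symmetry $\zeta$ inducing $\chi\p_t$, because $t\mapsto rt$, resp.\ $t\mapsto t+r$, changes $\varphi_0$ only by a factor and a quadratic polynomial. So $\dim\fs\ge(10|8)$. By Theorem \ref{T:gap}, either equality holds or the system is flat.

In both cases the isotropy algebra has an open orbit in $\ell$. So the projective type of $\cV$ is an invariant of $\cD$.

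Normalise $\zeta$ to lie in $\fsp(4)\oplus\fsl(\CC^2_+)$. For $h=t^{k-3}$, its eigenvalues are $\pm\frac k2,\pm\frac{k-2}2$ on $\CC^4$ and $\pm\frac12$ on $\CC^2_+$. For $h=e^t$, they are $\pm\frac12$ (twice) on $\CC^4$ and $0$ on $\CC^2_+$. In all cases
\[
\tr_{\CC^4}\zeta^2\big/\tr_{\CC^2_+}\zeta^2=2J+2.
\]
For the flat model, the even linear symmetries of $\cV$, modulo scalars and $\fsp(2)$, form $\fsl(2)$ acting on $\CC^4=S^3\CC^2_+$. There the first trace is always 10 times the second. So the system is not flat if $J\ne4$. In that case $\dim\fs=(10|8)$, so $\zeta$ is determined by $\cV$ up to scale, and $J$ is an invariant.
\end{proof}

\begin{rem}
For $f(q)=q^m/m$ we have $J=m^2/(m-1)^2$. The values $m=-1,\frac13$ give the same non-flat super-extension of the flat $(2,3,5)$-distribution. The value $m=\frac23$ gives the flat model, by the substitution $t\mapsto1/t$ in Step 2. This corrects the dimension $(10|8)$ reported for $m=\frac23$ in \cite[\S5.4.3]{KST}. The model $J=\infty$, that is $f(q)=q\ln q$, is not among those listed in \cite{KST}.
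\end{rem}

\end{document}
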